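\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\centerline{\bf Enumerating the Prime Alternating Knots in a Single Step}
\vskip20pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Abstract}

The tables of knots begun by Tait, Kirkman and Little, and continued by Conway [7], now reach 20 crossings through the work of Burton [3] and Thistlethwaite [15]. For the alternating knots, Rankin, Schermann and Smith [12] found an inductive construction that uses four operators. Two of them, $D$ and $ROTS$, add a crossing to the prime alternating knots of $n$ crossings. The other two, $T$ and $OTS$, are then applied repeatedly, with no stated bound, until no new knot appears.

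In this paper, we remove the repetition. We prove that every prime alternating knot of $n+1$ crossings is obtained from one of $n$ crossings by a single application of one of two operators, and that a single operator cannot do this. If the operators are required to have bounded reach, it is enough to let $ROTS$ act along an arbitrary edge. Then $OTS$ can be discarded, and $T$ is needed at most twice.

We also show that the original operators admit no such bound. For infinitely many $n$, there is a prime alternating knot of $n$ crossings that they cannot produce without more than $n/5000$ applications of $OTS$. On the other hand, $O(n^{3/2})$ applications of $T$ and $OTS$ always suffice.

\section{Introduction}

Two knots are regarded as the same if a homeomorphism of $\mathbb{R}^3$ takes one to the other, so a knot is identified with its mirror image. An alternating diagram is then determined by its underlying 4-regular graph on the sphere. A reduced alternating diagram has the least possible number of crossings, and it represents a prime knot exactly when its graph has no cut of two edges [10, Chapters 4 and 5]. Two such diagrams represent the same prime knot exactly when they are related by flypes [11]. It therefore suffices to generate the graphs, which we call configurations.

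The theorem of [12] states that every prime alternating knot of $n+1\ge5$ crossings arises from one of $n$ crossings by an application of $D$ or $ROTS$, followed by a finite sequence of applications of $OTS$ and $T_2$. Here $T_2$ is the restriction of $T$ to positive 2-groups. Rankin and Smith [13] went on to prove that $T$ and $OTS$ connect any two prime alternating links with the same number of crossings. Their sequences may change the number of components, and again no bound on the length is given. For links, a generation scheme without repetition is known: Brinkmann et al.\ [2] generate the simple quadrangulations of the sphere, which are the duals of prime link diagrams, by two local expansions. Those expansions do not control the number of components, and keeping that number equal to one is the difficulty addressed here.

Our first operator, $S$, is the one-crossing case of Calvo's twisted splice [4], which in general inserts any number of crossings. Ito and Shimizu [9] showed that $S$ and its inverse together connect all nontrivial reduced knot projections, by sequences that may pass through composite projections and may raise and lower the number of crossings. Our second operator, $W$, is a combination of $D$ and $T$. Theorem~\ref{one} shows that one application of $S$ or $W$ makes every configuration, and Proposition~\ref{single} shows that the number of operators is optimal. Theorem~\ref{local} is the version with bounded reach. It uses the special cases $D$ and $E$ of $S$, which correspond to the two expansions of [2]. Theorems~\ref{lower} and~\ref{upper} bound the length of the construction of [12] from below and from above.

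Several of our tools are borrowed. Collapsing bigons and looking at an innermost tangle go back to Conway [7], and lenses go back to Steinitz [14]. Carrying a collapsed bigon through an $OTS$ operation is an idea of [12]. The knots in Theorem~\ref{lower} come from the Goldberg--Coxeter construction (see [8]), and we count their components with affine twists of the kind used by Thurston and Veech [16]. Chang and Erickson [6] proved that the complete reduction of a diagram by local moves can take on the order of $n^{3/2}$ moves. Our lower bound concerns instead the number of moves that must precede the first bigon.

\section{Shadows and Skeletons}

\begin{definition}
A \emph{shadow} is a connected 4-regular graph embedded in the sphere, considered up to homeomorphism. Its vertices are called \emph{crossings}, and its \emph{components} are the closed curves obtained by going straight through every crossing. For a set $U$ of crossings, let $d(U)$ be the number of edges with exactly one end in $U$. This number is even. A shadow is \emph{prime} if it has at least two crossings and $d(U)\ge4$ for every nonempty proper subset $U$. A \emph{configuration} is a prime shadow with one component.
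\end{definition}

A prime shadow has no loop and no cut vertex, so each face is bounded by a cycle. Faces with two and three sides are called \emph{bigons} and \emph{triangles}. If there are at least three crossings, then any two edges with the same ends bound a bigon, because a side of their cycle that contains a crossing must receive all four remaining edges at those ends. The \emph{side faces} of a bigon are the two faces that share an edge with it, and its \emph{end faces} are the faces opposite to it at its two crossings.

A set $U$ with $d(U)=4$ in a prime shadow is called a \emph{tangle}. Both $U$ and its complement induce connected subgraphs, so $U$ lies in a disc whose boundary meets only the four edges leaving $U$. The faces contained in this disc are the \emph{inner faces} of $U$. By Euler's formula, there are $|U|-1$ of them.

To \emph{pinch} two distinct edges of a face is to draw them together across the face so that they meet in a new crossing. The inverse is to \emph{open} a corner, that is, to smooth its crossing so that the face at the corner merges with the opposite face. Pinching two consecutive edges replaces their common crossing by a bigon, and we say that the crossing has been \emph{expanded}. A crossing can be expanded in two ways. The inverse of an expansion is the \emph{collapse} of the bigon.

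\begin{lemma}\label{prime}
A pinch of a prime shadow is prime. The collapse of a bigon in a prime shadow with at least three crossings is prime.
\end{lemma}

\begin{proof}
After a pinch, it suffices to consider sets $U$ that omit the new crossing. If $U$ contains all the old crossings, then $d(U)=4$. Otherwise each old edge leaving $U$ gives a new edge leaving $U$. After a collapse, every cut is a cut of the original shadow.
\end{proof}

The next lemma is a form of the familiar fact that deleting or contracting an edge of a 3-connected graph leaves it 2-connected. A prime shadow without bigons has at least three crossings, so the complement of one crossing is a tangle with at least two crossings.

\begin{lemma}\label{inner}
Let $L$ be a prime shadow without bigons, and let $X$ be a tangle of $L$ that is minimal subject to $|X|\ge2$. Then opening any corner at a crossing of $X$ gives a prime shadow, and some inner face of $X$ is a triangle.
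\end{lemma}

\begin{proof}
Suppose that opening a corner at $z\in X$ does not give a prime shadow. Then the crossings other than $z$ split into nonempty sets $A$ and $B$ that are joined in $L$ by at most two edges. Since $d(A),d(B)\ge4$, there are exactly two such edges, $z$ has two edges to each of $A$ and $B$, and $d(A)=d(B)=4$.

We claim that there is a tangle $U\subseteq X-\{z\}$ with two edges to $z$. Let $O$ be the complement of $X$. If $O\subseteq A$, take $U=B$, and if $O\subseteq B$, take $U=A$. Otherwise $A\cap O$ and $B\cap O$ are nonempty. If $e\le2$ edges join them, then
$$8\le d(A\cap O)+d(B\cap O)=d(O)+2e=4+2e.$$
Hence both edges between $A$ and $B$ lie in $O$, and each of $A\cap O$ and $B\cap O$ has exactly two edges to $X$. As $|X|\ge2$, we may assume that $U=A-O$ is nonempty. It has no edge to $B$, at most two edges to $A\cap O$, and at most two edges to $z$. Since $d(U)\ge4$, the claim follows. By the minimality of $X$, the set $U$ is a single crossing, and it forms a bigon with $z$. This is a contradiction.

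There are $4|X|$ corners at the crossings of $X$, and at least one lies in each of the four sectors between consecutive edges leaving $X$. If each sector had only one, these four edges would share their end in $X$, and $X$ would be a single crossing. Thus the $|X|-1$ inner faces have fewer than $4(|X|-1)$ corners in all, and one of them is a triangle.
\end{proof}

\begin{definition}
Orient a configuration. A corner is a \emph{flow corner} if one of its edges points towards its crossing and the other points away. A bigon is \emph{negative} if its corners are flow corners, and \emph{positive} otherwise. A \emph{$k$-subgroup} is a chain of $k$ crossings in which consecutive crossings are joined by a bigon. A \emph{2-group} is a bigon that lies in no 3-subgroup. A \emph{rots triangle} is a triangle that shares an edge with a bigon.
\end{definition}

Each crossing has two flow corners, opposite to each other, so all bigons of a subgroup have the same sign. Opening a flow corner leaves one component, while opening either of the other corners leaves two. The direction of the boundary of a face reverses exactly at the corners that are not flow corners. Therefore every triangle has a flow corner.

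\begin{definition}
A prime shadow $L$ is a \emph{skeleton} of a configuration $C$ if $C$ is obtained from $L$ by expanding some of its crossings, once each. These crossings of $L$ are called \emph{marked}. A corner at a marked crossing is \emph{long} if it becomes part of a side face of the new bigon, and \emph{short} if it becomes part of an end face.
\end{definition}

A skeleton may have many components. In passing from $L$ to $C$, a face gains one side for each of its long corners.

\begin{lemma}\label{skeleton}
Let $L$ be a skeleton of a configuration $C$.
\begin{enumerate}
\item[(a)] No face of $L$ has only long corners.
\item[(b)] If $C$ has no 3-subgroup and no rots triangle, then both crossings of every bigon of $L$ are unmarked.
\end{enumerate}
\end{lemma}

\begin{proof}
A strand of $C$ that reaches a long corner along the boundary of a face passes through the bigon and leaves along the boundary of the same face. A face with only long corners would therefore give a component of $C$ that visits no crossing twice, which is impossible. This proves (a). By (a), a bigon of $L$ has at most one long corner. If it has one, it becomes a rots triangle of $C$. If it has none but has a marked crossing, it becomes part of a 3-subgroup of $C$.
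\end{proof}

\section{The Operators}

\subsection{The $S$ operator}

The operator $S$ pinches two edges of a face that run in the same direction around that face. This is precisely the condition for the pinch to have one component, so by Lemma~\ref{prime}, $S$ takes configurations to configurations. Conversely, if opening a flow corner of a configuration $C$ gives a prime shadow $C'$, then $C'$ is a configuration and $C$ is obtained from it by $S$.

When the two edges are consecutive on the face, $S$ creates a negative bigon, and this is the operator $D$ of [12]. When they are separated on the face by one edge, $S$ creates a triangle, and we call this operator $E$. If the separating edge lies on a bigon, then $E$ is the operator $ROTS$ of [12].

\subsection{The $T_2$ and $W$ operators}

To \emph{turn} a bigon is to collapse it and expand the resulting crossing in the other way. The operator $T_2$ turns a positive 2-group. The operator $W$ replaces a negative bigon by a 3-subgroup that runs crosswise, so that the end faces of the bigon become the side faces of the 3-subgroup.

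\begin{lemma}\label{turn}
Let $C$ be a configuration with at least four crossings.
\begin{enumerate}
\item[(a)] Turning a positive bigon of $C$ gives a configuration in which the turned bigon is positive. It is a 2-group unless a side face of the original bigon was a triangle.
\item[(b)] Applying $W$ to $C$ gives a configuration. If $C$ has a positive 3-subgroup, then $C$ is obtained from a configuration by $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the shadows involved are prime by Lemma~\ref{prime}. Draw the bigon or 3-subgroup in a square with one end at each vertex. The strands inside the square pair the four ends horizontally, vertically or diagonally, and so do the strands outside. There is one component exactly when the two pairings differ. A horizontal bigon pairs the ends horizontally, a vertical bigon pairs them vertically, and a 3-subgroup pairs them diagonally.

Following the strands shows that a bigon, whether horizontal or vertical, is positive exactly when the outside pairing is diagonal. The end faces of a turned bigon are the former side faces, each with one side fewer. This proves (a). Similarly, a vertical bigon is negative exactly when the outside pairing is horizontal, and this is also the condition for a horizontal 3-subgroup to be positive. This proves (b).
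\end{proof}

\subsection{The $OTS$ operator}

To \emph{flip} a triangle is to move one of its three strands across the crossing of the other two, as in the third Reidemeister move. The operator $OTS$ flips a triangle that is not a rots triangle. The six edges leaving such a triangle all end at crossings off the triangle. The operator preserves the number of components and is its own inverse. Apart from the flipped triangle, the crossings and faces before and after the flip correspond in the obvious way.

\begin{lemma}\label{cut}
Let $L'$ be obtained from a prime shadow $L$ by flipping a triangle that shares no edge with a bigon. For every set $U'$ of crossings of $L'$, there is a set $U$ of crossings of $L$ that agrees with $U'$ off the triangle and satisfies $d(U)\le d(U')$. In particular, $L'$ is prime.
\end{lemma}

\begin{proof}
Suppose that $j$ of the six edges leaving the triangle have their outer ends in $U'$. Of these six edges and the three edges of the triangle, at least $\min(j,6-j)$ leave $U'$. This is clear if $U'$ contains all or none of the crossings of the triangle. Otherwise two edges of the triangle leave $U'$, and when $j=3$ so does one of the six, since they are attached to the triangle in pairs. Now let $U$ contain all three crossings of the triangle if $j\ge3$, and none of them if $j<3$. Exactly $\min(j,6-j)$ of the nine edges leave $U$, so $d(U)\le d(U')$.

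Let $U'$ be nonempty and proper. If $U'$ or its complement lies within the triangle, then $d(U')$ is 4 or 6. Otherwise $U$ is nonempty and proper, and $d(U')\ge d(U)\ge4$.
\end{proof}

\section{Two Operators Make Them All}

We prove the following two theorems together. Neither of them makes any use of flypes.

\begin{theorem}\label{one}
For $n\ge3$, every configuration with $n+1$ crossings is obtained from a configuration with $n$ crossings by a single application of $S$ or of $W$.
\end{theorem}

\begin{theorem}\label{local}
For $n\ge3$, every configuration with $n+1$ crossings is obtained from a configuration with $n$ crossings by a single application of $D$ or of $E$, followed by at most two applications of $T_2$. The new crossing and the 2-groups that are turned lie in a connected set of at most six crossings.
\end{theorem}

Since every vertex has degree 4, the last sentence shows that only $O(n)$ candidates need be formed from each configuration with $n$ crossings.

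\begin{proof}[Proof of Theorems \ref{one} and \ref{local}]
Let $C$ be a configuration with $n+1\ge4$ crossings. In each of the following cases, we assume that the earlier ones do not apply.

\medskip\noindent Case 1: $C$ has a negative bigon. Collapsing it amounts to opening a flow corner, and the result is prime by Lemma~\ref{prime}. Thus $C$ is obtained by $D$.

\medskip\noindent Case 2: $C$ has a rots triangle $uvz$, with $uv$ on a bigon. The strand from $z$ to $u$ continues along the other edge of the bigon to $v$ and then returns to $z$. Hence the corner of the triangle at $z$ is a flow corner. Opening it has the same effect as collapsing the bigon $uv$, collapsing the bigon that the triangle then becomes, and expanding the resulting crossing. The result is prime by Lemma~\ref{prime}. Thus $C$ is obtained by $ROTS$, which is an instance of $E$ and of $S$.

\medskip\noindent Case 3: $C$ has a 3-subgroup. It is positive, so $C$ is obtained by $W$, by Lemma~\ref{turn}(b). For Theorem~\ref{local}, turn one of its two bigons. Since $C$ has no rots triangle, the turned bigon is a positive 2-group. The other bigon becomes a rots triangle, so Case 2 applies to the new configuration. Thus $C$ is obtained by $E$ followed by $T_2$.

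\medskip\noindent Case 4: none of the above. The bigons of $C$ are positive and pairwise disjoint. Collapse them all. The result is a skeleton $L$ of $C$, and $L$ has no bigon by Lemma~\ref{skeleton}(b). Let $X$ be a tangle of $L$ as in Lemma~\ref{inner}. By Lemmas~\ref{inner} and~\ref{prime}, we have the following.

\begin{quote}
$(*)$ In any configuration obtained from $L$ by expanding the marked crossings, opening a corner at an unmarked crossing of $X$ gives a prime shadow.
\end{quote}

For Theorem~\ref{one}, it suffices by $(*)$ to show that $X$ has an unmarked crossing, since we may then open a flow corner there. Suppose that every crossing of $X$ is marked. In the disc of $X$, pull apart the two strands of each bigon of $C$, as in the second Reidemeister move, and record the bigon by a short rung joining the two strands. No crossing remains in the disc and the pairing of the strands has not changed, so we are left with two disjoint simple oriented arcs $\alpha$ and $\beta$. Since the bigons were positive, the strands at the two ends of each rung run in the same direction. A rung with both ends on $\alpha$ lies on one side of $\alpha$, so the strands at its ends would run in opposite directions, and likewise for $\beta$. Hence all the rungs cross the strip between $\alpha$ and $\beta$. There are at least two rungs, and two consecutive ones bound a bigon of $L$. This contradiction completes the proof of Theorem~\ref{one}.

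For Theorem~\ref{local}, let $F$ be a triangle of $L$ that is an inner face of $X$. By Lemma~\ref{skeleton}(a), $F$ has at most two long corners. As long as $F$ has a long corner and the bigons at its marked corners are all positive, turn the bigon at a long corner. That corner becomes short. The turned bigon is positive, and it is a 2-group because every face of $L$ has at least three sides. Each turn can therefore be undone by $T_2$.

After at most two turns, we stop at a configuration $C'$. If a bigon at a corner of $F$ is now negative, then $C'$ is obtained by $D$, as in Case 1. Otherwise these bigons are all positive and $F$ has no long corner, so $F$ is a triangle of $C'$ and has a flow corner. A short corner at a positive bigon is not a flow corner. The flow corner is therefore at an unmarked crossing of $X$, and by $(*)$, $C'$ is obtained by $E$. In either event, at most two applications of $T_2$ take $C'$ to $C$, and everything takes place among the at most six crossings that come from the corners of $F$.
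\end{proof}

It is natural to ask for a single operator. By a \emph{tangle replacement} we mean a rule that exchanges a fixed picture $A$ in a disc for a fixed picture $B$ with the same ends. We require that $B$ be connected and be, in the resulting configuration, the subgraph induced by its crossings. This is the notion of an $m$-tangle used in [12] and [13], and both $S$ and $W$ are tangle replacements.

\begin{proposition}\label{single}
No single tangle replacement produces, for all large $n$, every prime alternating knot of $n+1$ crossings from one of $n$ crossings in one application.
\end{proposition}

\begin{proof}
In such a replacement, $B$ has one more crossing than $A$. The only configuration of the $(2,m)$ torus knot is a cycle of $m$ doubled edges. Hence $B$ is a single crossing or contains a double edge. Theorem~\ref{lower} below gives arbitrarily large knots whose only configuration has no double edge, so $B$ is a single crossing and $A$ consists of two disjoint arcs. But opening a corner of the torus configuration gives either two components or a loop, and so never gives a configuration.
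\end{proof}

\section{The Cost of Using $OTS$}

We return to the four operators of [12]. Each of $D$, $ROTS$ and $T$ leaves a bigon in the configuration that it produces. We construct knots that are far from every configuration with a bigon, and afterwards bound the length of the construction from above.

\subsection{Lenses}

\begin{definition}
A \emph{lens} of a configuration is an immersion of a closed disc into the sphere whose boundary runs along the configuration and goes straight through every crossing that it meets, with at most two exceptions. At each exception, called a \emph{tip}, the disc locally covers exactly one of the four corners. The \emph{size} of a lens is the number of distinct faces in its image.
\end{definition}

\begin{lemma}\label{haslens}
If a configuration has a tangle $U$ with $|U|\ge2$, then it has a lens of size at most $|U|-1$.
\end{lemma}

\begin{proof}
Two strands pass through the disc of $U$. If one of them crosses itself, follow it from its end until it first does so. It has then formed a simple loop, and the part before the loop lies outside the loop, so the loop bounds a lens with one tip. Otherwise both strands are simple, and they cross at least twice. A piece of one strand between consecutive crossings, together with the piece of the other strand between those crossings, bounds a lens with two tips. In both cases the lens covers only inner faces of $U$.
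\end{proof}

\begin{lemma}\label{movelens}
If two configurations differ by one application of $OTS$, and one has a lens of size $s$, then the other has a lens of size at most $s+1$.
\end{lemma}

\begin{proof}
Choose a round disc $H$ about the triangle, in which the first configuration consists of three straight chords and outside which the two configurations agree. Let $Y$ be a connected component of the preimage of $H$ in the lens. It is a compact flat surface with locally convex boundary, so any two of its points are joined in $Y$ by a straight segment. It therefore maps homeomorphically onto a convex subset of $H$ bounded by parts of the chords and of $\partial H$. The triangle itself would have three tips, so this subset is one of the following: all of $H$; one side of a chord; a sector between two chords, with one tip; or a region of $H$ that shares an edge with the triangle, with two tips.

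In the first three cases, replace $Y$ by the region cut out by the same strands in the second configuration. In the last case, replace it by the region of the second configuration that meets $\partial H$ in the same arc, which is a sector with one tip. Each replacement is a disc with the same trace on $\partial H$ and with no more tips than before. Making all the replacements gives a lens that covers the same faces as before, except possibly the triangle.
\end{proof}

\subsection{The configurations $P_k$}

We begin with the configuration of the knot $8_{18}$, which is the shadow of the closed 3-braid $(\sigma_1\sigma_2)^4$. It has 8 crossings and 16 edges, and its faces are eight triangles and two quadrilaterals. Its dual divides the sphere into eight quadrilaterals. Making each of these a Euclidean square gives a sphere $\Sigma$ that is flat except at eight cone points of angle $3\pi/2$.

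For $k\ge1$, define
$$
M=\begin{pmatrix}1&16\\0&1\end{pmatrix}\begin{pmatrix}1&0\\16&1\end{pmatrix}
=\begin{pmatrix}16&1\\1&0\end{pmatrix}^2,\qquad
\begin{pmatrix}a\\b\end{pmatrix}=M^k\begin{pmatrix}1\\0\end{pmatrix},
$$
and put $\omega=a-bi$, $\Lambda=\omega\Z[i]$ and $N=16b^2$. Scale $\Sigma$ so that each of its squares can be identified, preserving orientation, with the square in $\mathbb{C}$ spanned by $\omega$ and $i\omega$. There are four such charts for each square, and all transition maps have the form
\begin{equation}\label{trans}
z\mapsto i^mz+\mu,\qquad \mu\in\Lambda.
\end{equation}
These maps preserve the system of lines $\mathrm{Re}\,z\in\frac12+\Z$ and $\mathrm{Im}\,z\in\frac12+\Z$. The lines therefore define a shadow $P_k$ on $\Sigma$, with $n=8(a^2+b^2)$ crossings. Its faces are centred at the points with coordinates in $\Z[i]$. They are unit squares, except for a triangle at each cone point.

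\begin{lemma}\label{knot}
$P_k$ is a configuration, and each of its tangles is a single crossing or the complement of one.
\end{lemma}

\begin{proof}
The dual of $P_k$ is a tiling of $\Sigma$ by unit squares. Since $|\omega|>250$, a cycle of length at most 4 in this tiling lies in a part of $\Sigma$ that is isometric to part of the tiled plane, or of the tiled cone formed by three quadrants. There, the only such cycles bound single squares. Minimal edge cuts correspond to cycles of the dual, so every cut of at most four edges consists of the four edges at one crossing.

It remains to count components. Take the 32 pairs consisting of a square of $\Sigma$ and one of its charts, and glue them along their sides wherever the transition map is a translation. Call the resulting surface $\widetilde\Sigma$, and write $z=\omega(x+iy)$. The lines $y\in\frac12+\Z$ in $\widetilde\Sigma$ are the two directed traversals of $8_{18}$. Thus $\widetilde\Sigma$ consists of two rings of 16 squares in the $x$ direction. The shear $(x,y)\mapsto(x+16y,y)$ fixes the boundary of each ring, and so defines a homeomorphism of $\widetilde\Sigma$. The same holds for $(x,y)\mapsto(x,y+16x)$.

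By composition, we obtain a homeomorphism of $\widetilde\Sigma$ given locally by $M^k$ followed by an integer translation. As $\det M=1$, it carries the set $y\in\frac12+\Z$ onto the set $ay-bx\in\frac12+\Z$, which is the set $\mathrm{Im}\,z\in\frac12+\Z$. This last set therefore consists of two closed curves. Its curves correspond bijectively to the directed components of $P_k$, so $P_k$ has one component.
\end{proof}

\begin{lemma}\label{lattice}
We have $n<145N$, and every nonzero $x+iy\in\Lambda$ satisfies
$$(|x|+1)(|y|+1)>N.$$
\end{lemma}

\begin{proof}
Let $\theta=8+\sqrt{65}$, so that $\theta^2=16\theta+1$. The row vectors $(1,-\theta)$ and $(1,\theta^{-1})$ are left eigenvectors of $M$, with eigenvalues $\theta^{-2}$ and $\theta^2$. Hence $a=\theta b+\varepsilon$ with $\varepsilon=\theta^{-2k}$, and $a+b/\theta=1/\varepsilon$. It follows that $\varepsilon b<1$ and $16b<a<17b$, whence $n<2320b^2=145N$.

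Write $x+iy=\omega(r+si)$ with integers $r$ and $s$, not both zero. Then
$$x=b(\theta r+s)+\varepsilon r,\qquad y=b(\theta s-r)+\varepsilon s,$$
and $(\theta r+s)(\theta s-r)=\theta\big((s+8r)^2-65r^2\big)$ has absolute value at least $\theta$. If $|r|,|s|\le b$, then $(|x|+1)(|y|+1)>\theta b^2>N$. Otherwise $(|x|+1)(|y|+1)>|x+iy|>ab>N$.
\end{proof}

\begin{lemma}\label{big}
Every lens of $P_k$ has size greater than $N/8$.
\end{lemma}

\begin{proof}
Pull the metric of $\Sigma$ back to the disc $\Delta$ of the lens. The boundary of $\Delta$ is straight except for at most two convex right angles. By the Gauss--Bonnet theorem, $\Delta$ contains at least two cone points. A shortest path between them is straight, so there are straight segments in $\Delta$ that begin and end at cone points. Let $\gamma$ be a shortest such segment, where we allow its ends to coincide. Using the charts, lay $\gamma$ out in the plane as a segment from $0$ to a nonzero $\lambda\in\Lambda$. Let $R$ be the rectangle, possibly degenerate, with horizontal and vertical sides and with this segment as a diagonal.

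We claim that $\gamma$ extends to a locally isometric map from $R$ into $\Delta$. For $0\le t\le1$, let $R_t$ be the convex hull of the diagonal and the two points that lie the fraction $t$ of the way from the centre of $R$ to its other two vertices. Suppose that the map extends over $R_t$. No point other than $0$ and $\lambda$ is sent to a cone point, since this would give a segment shorter than $\gamma$. Nor is any point sent to $\partial\Delta$. Indeed, near a boundary point, $\Delta$ lies on one side of a horizontal or vertical line through that point with coordinate in $\frac12+\Z$, and this line would support the convex set $R_t$. But the horizontal and vertical supporting lines of $R_t$ are those of $R$, which have integer coordinates. Hence, if $t<1$, the map extends to slightly larger values of $t$. It also extends to limits of such values, and the claim follows.

By Lemma~\ref{lattice}, $R$ contains more than $N$ points of $\Z[i]$, and each is sent to the centre of a face covered by the lens. Deleting outer rows or columns one at a time, we obtain a rectangular array of more than $N/2$ and at most $N$ of these points. Points with the same image in $\Sigma$ are related by a map of the form (\ref{trans}). Among any five such points, two would differ by a nonzero element of $\Lambda$, and Lemma~\ref{lattice} forbids this within our array. The lens therefore covers more than $N/8$ faces.
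\end{proof}

\begin{theorem}\label{lower}
Let $P_k$ have $n$ crossings. If at most $n/5000$ applications of $OTS$ are made to $P_k$, the result has no tangle $U$ with $2\le|U|\le n-2$, and in particular has no bigon. Consequently, $P_k$ is the only configuration of its knot. Any construction of this knot by $D$, $ROTS$, $T$, $OTS$ and flypes from a knot with fewer crossings uses $OTS$ more than $n/5000$ times.
\end{theorem}

\begin{proof}
Suppose that such a tangle $U$ is present after $m$ applications of $OTS$. By Lemma~\ref{cut}, $P_k$ has a set $U_0$ with $d(U_0)\le4$ whose size differs from $|U|$ by at most $3m$. By Lemma~\ref{knot}, either $U_0$ or its complement has at most one crossing. Replacing $U$ by its complement if necessary, we have $2\le|U|\le3m+1$. Lemma~\ref{haslens} gives a lens of size at most $3m$, and Lemma~\ref{movelens} then gives a lens of $P_k$ of size at most $4m$. By Lemmas~\ref{big} and~\ref{lattice},
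$$m>N/32>n/4640.$$

A flype can change a configuration only if it involves a crossing and two nonempty tangles that partition the other crossings. The crossing and the smaller of these tangles then form a tangle $U$ with $2\le|U|\le n-2$, both before and after the flype. So $P_k$ admits no such flype, and by [11] it is the only configuration of its knot. The output of $D$, $ROTS$ or $T$ has a bigon, and hence also has such a tangle. In any construction of $P_k$, the last operation of any of these kinds must therefore be followed by more than $n/5000$ applications of $OTS$.
\end{proof}

\subsection{An upper bound}

Let $f(n)$ be the least number such that every prime shadow with $n$ crossings can be changed, by at most $f(n)$ collapses of bigons and flips of triangles, into a shadow that has two crossings or is not prime. On the checkerboard graph, which has $n$ edges, these moves are the series and parallel reductions and the $\Delta Y$ and $Y\Delta$ exchanges that respect the embedding (see [5, Section 2]). Steinitz's argument [14] reduces a connected plane graph to a point by $O(n^2)$ such moves together with removals of loops and leaves. Aranguri, Chang and Fridman [1] reduce a plane graph with two terminals to a single edge in $O(n^{3/2})$ moves. There are no loops or leaves while the shadow is prime, so $f(n)=O(n^{3/2})$.

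\begin{theorem}\label{upper}
For $n\ge5$, every configuration with $n$ crossings is obtained from one with $n-1$ crossings by an application of $D$ or $ROTS$, followed by at most $15f(n)+1=O(n^{3/2})$ applications of $T_2$ and $OTS$.
\end{theorem}

\begin{proof}
Call a configuration \emph{inert} if it has no negative bigon and no rots triangle, and acquires neither when one of its bigons is turned. By Lemma~\ref{turn}(a) and Cases 1 and 2 of the proof of Theorem~\ref{one}, a configuration that is not inert is obtained by $D$ or $ROTS$, followed by at most one $T_2$. By Case 3 of that proof, an inert configuration has no 3-subgroup. Any turn of a bigon in an inert configuration can be undone by $T_2$. It therefore suffices to reach a configuration that is not inert by at most $15f(n)$ turns and applications of $OTS$. We stop as soon as we do, and so we may assume below that every configuration encountered is inert.

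Let $L$ be a skeleton of the current configuration $C$. It has at least $n/2$ crossings, and so at least three. We claim that if $L'$ is obtained from $L$ by a collapse or a flip, then at most 15 operations take $C$ to a configuration with skeleton $L'$.

\medskip\noindent Case 1: a bigon of $L$ is collapsed. Its crossings are unmarked by Lemma~\ref{skeleton}(b), so $L'$ is already a skeleton of $C$.

\medskip\noindent Case 2: a triangle $F$ of $L$ is flipped. No edge of $F$ lies on a bigon of $L$. For the crossings of such a bigon would be unmarked, and $F$ would be a rots triangle of $C$ or would become one when the bigon at its third corner was turned. Hence $L'$ is prime by Lemma~\ref{cut}. Let $F$ have $j$ marked corners. We show by induction on $j$ that $2^{j+1}-1$ operations suffice, and that they leave unchanged the marks off $F$ and the total number of marks.

If $j=0$, apply $OTS$. Otherwise let $x$ be a marked corner, and turn its bigon if necessary so that the corner is short. Expand $x$ in $L$, as it is expanded in the current configuration, into unmarked crossings $x_1$ and $x_2$, with $x_1$ on $F$. This gives another skeleton, in which $F$ has $j-1$ marked corners. Flip $F$, so that its side opposite $x_1$ moves across $x_1$. That strand now forms a triangle with $x_2$, with at most $j-1$ marked corners. Flip this triangle too. The resulting skeleton is $L'$ with one crossing expanded, and by Case 1 we may collapse that bigon. We have used at most $1+2(2^j-1)=2^{j+1}-1\le15$ operations, which proves the claim.

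\medskip
The given configuration is a skeleton of itself. Apply the claim along a sequence of at most $f(n)$ moves that takes it to a shadow that has two crossings or is not prime. Such a shadow is not a skeleton of a configuration with $n$ crossings, so we must have stopped on the way.
\end{proof}

\section{Summary}

The prime alternating knots of $n+1$ crossings are produced from those of $n$ crossings by one application of $S$ or $W$, and no single tangle replacement does the same. They are also produced by $D$ or $E$ followed by at most two nearby applications of $T_2$. With the four operators of [12], the number of steps is $O(n^{3/2})$, and it exceeds $n/5000$ for infinitely many $n$. We have not determined the exact order of growth between these bounds, nor whether one application of $T_2$ would suffice in Theorem~\ref{local}.

\section{References}

\noindent [1] S. Aranguri, H.-C. Chang and D. Fridman, Untangling planar graphs and curves by staying positive, Proc. ACM--SIAM Symposium on Discrete Algorithms, 2022.

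\noindent [2] G. Brinkmann, S. Greenberg, C. Greenhill, B. D. McKay, R. Thomas and P. Wollan, Generation of simple quadrangulations of the sphere, Discrete Math. 305 (2005), 33--54.

\noindent [3] B. A. Burton, The next 350 million knots, Proc. 36th Symposium on Computational Geometry, 2020.

\noindent [4] J. A. Calvo, Knot enumeration through flypes and twisted splices, J. Knot Theory Ramifications 6 (1997), 785--798.

\noindent [5] H.-C. Chang, M. Cossarini and J. Erickson, Lower bounds for electrical reduction on surfaces, Proc. 35th Symposium on Computational Geometry, 2019; arXiv:1707.04683.

\noindent [6] H.-C. Chang and J. Erickson, Untangling planar curves, Discrete Comput. Geom. 58 (2017), 889--920.

\noindent [7] J. H. Conway, An enumeration of knots and links, and some of their algebraic properties, Computational Problems in Abstract Algebra, Pergamon, Oxford, 1970, 329--358.

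\noindent [8] M. Dutour and M. Deza, Goldberg--Coxeter construction for 3- and 4-valent plane graphs, Electron. J. Combin. 11 (2004), R20.

\noindent [9] N. Ito and A. Shimizu, The half-twisted splice operation on reduced knot projections, J. Knot Theory Ramifications 21 (2012), 1250112.

\noindent [10] W. B. R. Lickorish, An Introduction to Knot Theory, Springer, New York, 1997.

\noindent [11] W. W. Menasco and M. B. Thistlethwaite, The classification of alternating links, Ann. of Math. 138 (1993), 113--171.

\noindent [12] S. Rankin, J. Schermann and O. Smith, Enumerating the prime alternating knots, Part I, arXiv preprint, November 2002.

\noindent [13] S. Rankin and O. Smith, Enumerating the prime alternating links, arXiv:math/0211451.

\noindent [14] E. Steinitz, Polyeder und Raumeinteilungen, Encyklop\"adie der mathematischen Wissenschaften III AB 12, 1916.

\noindent [15] M. B. Thistlethwaite, The enumeration and classification of prime 20-crossing knots, Algebr. Geom. Topol. 25 (2025), 329--344.

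\noindent [16] W. A. Veech, Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards, Invent. Math. 97 (1989), 553--583.

\end{document}
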